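\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb,amsthm,mathtools,tikz-cd,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{situation}[theorem]{Situation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
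\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{Semiorthogonal decompositions for Hilbert cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth projective variety $X$ of dimension $d\geq 2$, Nikolov conjectured that the derived category of the Hilbert scheme of three points $X^{[3]}$ decomposes into the $\fS_3$-equivariant derived category of $X^3$, together with $d-2$ copies of $\Db(X^2)$ and $\binom d2-1$ copies of $\Db(X)$. \par
We prove this conjecture, with explicit embedding functors. The equivariant category is embedded through the isospectral Hilbert scheme, and the other components come from the double and triple roots of the binary cubic form attached to a scheme of length three. \par
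As an application, we show that every smooth Hilbert scheme of complex projective space has a full exceptional collection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Conventions}
The ground field $k$ is algebraically closed of characteristic zero. Functors between derived categories are derived, and $\bbP(\cV)$ parametrizes lines in $\cV$. In a semiorthogonal decomposition there are no morphisms from right to left.

\subsection{The decomposition}
Let $X$ be a smooth projective variety of dimension $d\geq 2$. The Hilbert scheme of points $X^{[n]}$ is smooth exactly when $d=2$ or $n\leq 3$. For surfaces, Bridgeland--King--Reid and Haiman \cite{BKR,Haiman} identify $\Db(X^{[n]})$ with the equivariant category $\Db_{\fS_n}(X^n)$. For Hilbert squares, Krug--Ploog--Sosna \cite[Theorem 4.1]{KPS} decompose $\Db(X^{[2]})$ into $\Db_{\fS_2}(X^2)$ and $d-2$ copies of $\Db(X)$. \par
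This leaves the Hilbert cube. Its derived category was predicted by Nikolov in the introduction to \cite{Nikolov}, and our main result confirms his prediction. A version which names the functors and allows $X$ to be quasi-projective is Theorem \ref{precise}.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of dimension $d\geq 2$. Then there is a semiorthogonal decomposition
\begin{equation}\label{conj}
\Db(X^{[3]})=\langle \Db_{\fS_3}(X^3),\ \underbrace{\Db(X^2),\dots,\Db(X^2)}_{d-2\text{ times}},\ \underbrace{\Db(X),\dots,\Db(X)}_{\binom d2-1\text{ times}}\rangle .
\end{equation}
\end{theorem}

To see where the components come from, let $\cA$ be the tautological sheaf of rank three algebras on $X^{[3]}$ and put $\cV=\cA/\cO$. The rule $v\mapsto v\wedge v^2$ defines a binary cubic form $f$ on $\cV$ with values in $\det\cV$. We use three correspondences:
\begin{center}
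\begin{tikzcd}
X^3 & \Gamma \arrow[l,"g"'] \arrow[rd,"h"] & \\
X^2 & D_2 \arrow[l,"g_2"'] \arrow[r,"\rho"] & X^{[3]} \\
X & D_3 \arrow[l,"g_3"'] \arrow[ru,"\rho"'] &
\end{tikzcd}
\end{center}
They are defined as follows.
\begin{itemize}
\item $\Gamma$ is the isospectral Hilbert scheme, which records an ordering of the three points.
\item $D_2\subset\bbP(\cV)$ is the variety of double roots of $f$. It lies over the subschemes with cycle $2x+y$, and $g_2$ records $(x,y)$.
\item $D_3\subset\bbP(\cV)$ is the variety of triple roots of $f$. It lies over the subschemes with cycle $3x$, and $g_3$ records $x$.
\end{itemize}
We compare the resulting functors by means of a vector bundle which is tilting relative to the Hilbert--Chow morphism $\pi\colon X^{[3]}\to X^{(3)}$. This is our second result, proved in Section \ref{tiltingsection}.

\begin{theorem}\label{tilting}
Let $X$ be a smooth quasi-projective variety of dimension $d\geq 2$, and put
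\[
\cT=\bigoplus_{\substack{i,j\geq 0\\ i+j\leq d-1}}\Sym^i\cV\otimes(\det\cV)^{j}.
\]
Then $R^n\pi_*\sEnd(\cT)=0$ for $n>0$, and any $F\in\Db(X^{[3]})$ with $R\pi_*(\cT^\vee\otimes F)=0$ is zero. In particular, $\cT$ is a tilting bundle on $(\bbA^d)^{[3]}$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item The closest earlier result is Nikolov's. For $d\geq 5$ he constructs a semiorthogonal sequence of $\binom{d-3}{2}$ copies of $\Db(X)$, supported on the locus of subschemes with two-dimensional tangent space, and he identifies the normal bundle of this locus with a bundle of binary cubic forms \cite{Nikolov}. He also mentions work in progress involving the curvilinear locus. Our copies of $\Db(X)$ are different from his, and we do not use his results.
\item For $d=2$ we recover the case $n=3$ of \cite{BKR,Haiman}. The direction in which we use $\Gamma$ is the one studied for surfaces by Krug \cite{Krug}.
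\item The embedding of $\Db_{\fS_3}(X^3)$ is of the kind predicted by the inequality part of the DK conjecture. That conjecture has counterexamples in general \cite{ZZ}.
\end{itemize}
\end{remark}

The bundle $\cT$ has $\binom{d+1}{2}$ summands. This is also the number of components in \eqref{conj}, if the equivariant category is counted once for each irreducible representation of $\fS_3$. Our strategy is to match the two lists. After a twist, we order the summands lexicographically, and the last three account for $\Db_{\fS_3}(X^3)$. Each of the others maps to the pushforward of a line bundle on $D_2$ or $D_3$. The cone of this map is built from later summands, while later summands have no morphisms to the pushforward. The decomposition follows formally from these facts. \par
Two of the techniques are standard in geometric invariant theory. The local cohomology estimate in Lemma \ref{window} is that of Teleman \cite{Teleman}, which underlies the window categories of \cite{HL,BFK}. The use of Koszul complexes on flag bundles to move between tautological bundles follows \cite{DS,SVdB}.

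\subsection{Exceptional collections}
Theorem \ref{main} has the following direct consequence.

\begin{corollary}\label{fec}
If a smooth complex projective variety $X$ of dimension at least two has a full exceptional collection, then so does $X^{[3]}$.
\end{corollary}
\begin{proof}
It suffices to treat the components of \eqref{conj}. Box products give a full exceptional collection on $X^2$. By \cite[Theorem 1.1]{Koseki}, a symmetric power of a category with a semiorthogonal decomposition decomposes into products of symmetric powers of the components. Hence $\Db_{\fS_3}(X^3)$ decomposes into derived categories of representations of products of symmetric groups. In each of these the irreducible representations form a full exceptional collection.
\end{proof}

In Section \ref{applications} we combine this with the classification of Skjelnes--Smith \cite{SS} to show that $\Hilb^p(\bbP^m_{\bbC})$ has a full exceptional collection whenever it is smooth. There we also decompose the derived categories of generalized Kummer varieties of three points, in any dimension.

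\section{Background}
From now on $X$ is a smooth quasi-projective variety of dimension $d\geq2$. We write $H=X^{[3]}$ and $S=X^{(3)}$. The varieties $X^3$, $X^2$ and $X$ are finite over $S$ through the cycles $x+y+z$, $2x+y$ and $3x$. When $X=\bbA^d$ we write $H_0$ and $S_0$ for $H$ and $S$.

\subsection{Cubic algebras}
A \emph{cubic algebra} on a scheme is a commutative $\cO$-algebra $\cA$ which is locally free of rank three. We identify $\cV=\cA/\cO$ with the kernel of the trace when convenient. The following parametrization goes back to Delone--Faddeev and Miranda \cite{Miranda}, and is due in this generality to Deligne and Poonen \cite{Poonen}.

\begin{theorem}[Theorem 2.1 of \cite{Wood}]\label{cubic}
Sending $\cA$ to the pair $(\cV,f)$, where $f(v)=v\wedge v^2$, is an isomorphism from the stack of cubic algebras to the stack of rank two bundles $\cV$ with a section $f$ of $\Sym^3\cV^\vee\otimes\det\cV$.
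\end{theorem}

Concretely, a basis $e_1,e_2$ of $\cV$ has unique lifts $\omega,\theta\in\cA$ with $\omega\theta\in\cO$. If we write
\[
f(se_1+te_2)=(f_0s^3+f_1s^2t+f_2st^2+f_3t^3)\,e_1\wedge e_2,
\]
then the multiplication is
\begin{equation}\label{table}
\omega\theta=-f_0f_3,\qquad \omega^2=-f_0f_2-f_1\omega+f_0\theta,\qquad \theta^2=-f_1f_3-f_3\omega+f_2\theta .
\end{equation}
Note that $1,v,v^2$ is a basis of $\cA$ exactly where $f(v)\neq0$.

\subsection{The local model}
Let $V=k^2$ with basis $e_1,e_2$, let $G=\mathrm{GL}(V)$, and put
\[
R=k^d\oplus V^{\oplus d}\oplus(\Sym^3V^\vee\otimes\det V),\qquad \fM=[R/G].
\]
A section of a cubic algebra is uniquely the sum of a scalar and a section of trace zero. So by Theorem \ref{cubic}, $\fM$ is the stack of cubic algebras with $d$ sections $u_j+v_j$, where $u_j\in\cO$ and $v_j\in\cV$. As in \cite{Poonen}, the Hilbert scheme $H_0$ is the open substack on which these sections generate the algebra. They do so when the $v_j$ span $V$, or span a line on which $f$ is nonzero. Thus $H_0=[(R\setminus(Z_0\cup Z_1))/G]$, where
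\begin{equation}\label{unstable}
Z_0=\{v_1=\dots=v_d=0\},\qquad Z_1=\{\text{the $v_j$ span a line on which $f$ vanishes}\}.
\end{equation}

Let $B\subset G$ be the stabilizer of the line $ke_1$, let $T$ be the diagonal torus, and let $\fn$ be the Lie algebra of the unipotent radical of $B$. We write characters of $T$ as pairs $(w_1,w_2)$, so that $e_1$ and $e_2$ have weights $(1,0)$ and $(0,1)$. Put $v_j=\alpha_je_1+\beta_je_2$. The coordinate functions on $R$ and the line $\fn^\vee$ have the following weights:
\begin{equation}\label{weights}
\begin{array}{c|c|c|c|c|c|c|c}
u_j&\alpha_j&\beta_j&f_0&f_1&f_2&f_3&\fn^\vee\\\hline
(0,0)&(-1,0)&(0,-1)&(2,-1)&(1,0)&(0,1)&(-1,2)&(-1,1)
\end{array}
\end{equation}
Recall that the cohomology of a rational $B$-module $M$ is computed by the complex
\begin{equation}\label{Bcoh}
M^T\longrightarrow (M\otimes\fn^\vee)^T
\end{equation}
in degrees $0$ and $1$. \par
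The next lemma is the usual reduction to affine space.

\begin{lemma}\label{etale}
Every closed point of $S$ has an affine open neighbourhood $S'$ with an \'etale morphism $S'\to S_0$, such that over $S'$ the schemes $H$, $X^2$, $X$ and the universal subscheme are the pullbacks of the corresponding schemes for $\bbA^d$.
\end{lemma}
\begin{proof}
Choose an affine open set $U\subset X$ containing the support of the given cycle, and an \'etale map $\phi\colon U\to\bbA^d$ which is injective on this support. The complement of the diagonal in $U\times_{\bbA^d}U$ is closed in $U\times U$, so the cycles in $U$ on whose support $\phi$ is injective form an open set. Take $S'$ inside it. Over $S'$ the \'etale map $\phi^3$ preserves stabilizers in $\fS_3$, so $S'\to S_0$ is \'etale. \par
A family of subschemes with cycles in $S'$ is embedded in $\bbA^d$ by $\phi$. This gives a morphism $H|_{S'}\to H_0$ compatible with universal subschemes. It is \'etale, because infinitesimal deformations lift uniquely along $\phi$. Hence $H|_{S'}\to H_0\times_{S_0}S'$ is \'etale. It is bijective on closed points since $\phi$ identifies completed local rings, and so it is an isomorphism. The analogous maps for $X^2$ and $X$ are also \'etale and bijective.
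\end{proof}

In particular, the locus $\{f=0\}$ has codimension four in $H$.

\subsection{The isospectral Hilbert scheme}
Let $\Gamma=(H\times_SX^3)_{\mathrm{red}}$, with projections $g\colon\Gamma\to X^3$ and $h\colon\Gamma\to H$. Write $\std=\{c\in k^3:\sum c_i=0\}$ and $\sgn$ for the nontrivial irreducible representations of $\fS_3$. The following is a form of the fact that the Galois closure of a cubic algebra is locally free of rank six \cite{BS}. We give a direct proof.

\begin{proposition}\label{isospectral}
There is an equivariant isomorphism $h_*\cO_\Gamma\simeq\cO\oplus(\cV\otimes\std)\oplus(\det\cV\otimes\sgn)$.
\end{proposition}
\begin{proof}
Over the dense open set of reduced subschemes, $h$ is an $\fS_3$-torsor. The closure of this torsor is invariant and surjects onto $H$, so it is all of $\Gamma$. Thus $\cB=h_*\cO_\Gamma$ is torsion-free of rank six. Each of the three maps $\Gamma\to H\times X$ factors through the universal subscheme, giving algebra maps $\cA\to\cB$, $v\mapsto v^{(i)}$, whose images together generate $\cB$. Define an equivariant map
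\[
\kappa\colon \cO\oplus(\cV\otimes\std)\oplus(\det\cV\otimes\sgn)\to\cB
\]
by $1\mapsto1$, $v\otimes c\mapsto\sum c_iv^{(i)}$ and $v\wedge w\mapsto\det(1,v^{(i)},w^{(i)})_{i=1,2,3}$. \par
Near a point where $f\neq0$, the algebra $\cA$ is generated by one element $t$. Then $\cB$ is generated by the $t_i=t^{(i)}$. Their elementary symmetric functions lie in $\cO$, as they are generically, and hence everywhere, the coefficients of the characteristic polynomial of $t$ up to sign. A polynomial ring in three variables is spanned over its symmetric polynomials by
\[
1,\qquad t_i-t_j,\qquad t_i^2-t_j^2,\qquad \prod_{i<j}(t_i-t_j),
\]
so $\kappa$ is surjective near this point. Hence $\kappa$ is a map from a locally free sheaf to a torsion-free sheaf of the same rank which is surjective outside codimension four. Such a map is an isomorphism.
\end{proof}

\subsection{Semiorthogonal decompositions over a base}
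For $F,F'\in\Db(H)$ we write
\[
\sHom_S(F,F')=R\pi_*R\sHom(F,F').
\]
We use the same notation on other schemes over $S$, taking invariants in the equivariant case. It commutes with flat base change on $S$. We will produce our decompositions in the following setting.

\begin{situation}\label{situation}
Let $\pi\colon H\to S$ be any projective morphism of quasi-projective schemes with $H$ smooth. For $i=1,\dots,N$, suppose given:
\begin{itemize}
\item a smooth scheme $Y_i$, finite over $S$, with an action over $S$ of a finite group $\Sigma_i$;
\item a scheme $C_i$, projective over $S$, with a $\Sigma_i$-action and equivariant $S$-morphisms $p_i\colon C_i\to Y_i$ and $q_i\colon C_i\to H$, where $\Sigma_i$ acts trivially on $H$;
\item an equivariant line bundle $M_i$ on $C_i$.
\end{itemize}
Define $\Phi_i\colon\Db_{\Sigma_i}(Y_i)\to\Db(H)$ by $\Phi_i(F)=(q_{i*}(p_i^*F\otimes M_i))^{\Sigma_i}$. Put $\cG_i=\bigoplus_\tau\cO_{Y_i}\otimes\tau$, where $\tau$ runs over the irreducible representations of $\Sigma_i$, and put $P_i=\Phi_i(\cG_i)$.
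\end{situation}

\begin{lemma}\label{criterion}
In Situation \ref{situation}, suppose that
\begin{enumerate}[(a)]
\item each map $\sHom_S(\cG_i,\cG_i)\to\sHom_S(P_i,P_i)$ is an isomorphism;
\item $\sHom_S(P_j,P_i)=0$ for $j>i$;
\item any $F\in\Db(H)$ with $\sHom_S(P_i,F)=0$ for all $i$ is zero.
\end{enumerate}
Then $\Phi_1,\dots,\Phi_N$ are fully faithful, and their images form a semiorthogonal decomposition of $\Db(H)$.
\end{lemma}
\begin{proof}
Let $\cO(1)$ be ample on $S$. Its pullback to the smooth scheme $Y_i$ is ample, so the objects $\cG_i(n)$, $n\in\bbZ$, generate $\Db_{\Sigma_i}(Y_i)$ under shifts, cones and summands. The projection formula gives $\Phi_i(\cG_i(n))=P_i(n)$. Twisting (a) and (b) and taking cohomology on $S$, we get full faithfulness and semiorthogonality on these generators, and hence on all objects. \par
Each $\Phi_i$ has the right adjoint $p_{i*}(q_i^!(-)\otimes M_i^{-1})$. So it remains to show that an object $F$ which is right orthogonal to all the images vanishes. For such an $F$, all twists of $\sHom_S(P_i,F)$ have zero cohomology. Thus $\sHom_S(P_i,F)=0$, and (c) applies.
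\end{proof}

\section{Tilting bundles via binary cubic forms}\label{tiltingsection}
Let $\rho\colon\bbP(\cV)\to H$ be the projection, with tautological sequence $0\to\cL\to\rho^*\cV\to\cQ\to0$. For $a,b\in\bbZ$ define
\[
W_{a,b}=\rho_*(\cL^a\otimes\cQ^{b-1}).
\]
Since $\cL\otimes\cQ=\rho^*\det\cV$ and $\omega_\rho=\cL\otimes\cQ^{-1}$, the projection formula and relative duality give
\begin{equation}\label{bott}
W_{a,b}=\Sym^{b-a-1}\cV\otimes(\det\cV)^a,\qquad W_{a,a}=0,\qquad W_{b,a}\simeq W_{a,b}[-1]\qquad (a<b).
\end{equation}
Put
\[
I=\{(a,b):2-d\leq a<b\leq 2\}.
\]
The bundles $W_\mu$ with $\mu\in I$ are the summands of $\cT\otimes(\det\cV)^{2-d}$. \par
These definitions also make sense on $\fM$. There $\bbP(\cV)=[R/B]$, and $\cL$ and $\cQ$ come from the characters $(1,0)$ and $(0,1)$. For $a<b$, the bundle $W_{a,b}$ comes from the representation of $G$ with weights
\begin{equation}\label{Wweights}
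(a+i,\ b-1-i),\qquad 0\leq i<b-a .
\end{equation}

\begin{lemma}\label{window}
For $\mu,\nu\in I$, the restriction map $\RHom_{\fM}(W_\mu,W_\nu)\to\RHom_{H_0}(W_\mu,W_\nu)$ is an isomorphism, and both sides are concentrated in degree zero.
\end{lemma}
\begin{proof}
Put $E=W_\mu^\vee\otimes W_\nu$. The left side is $(E\otimes k[R])^G$ in degree zero, since $G$ is reductive. By \eqref{Wweights}, every weight of $E$ satisfies $w_1,w_2\geq1-d$. \par
We remove the two loci \eqref{unstable} in turn. Let $Z$ be a smooth closed subvariety of a smooth variety, with normal bundle $\cN$. The local cohomology of $\cO$ along $Z$ sits in a single degree, and has a natural exhaustive filtration with quotients $\det\cN\otimes\Sym^n\cN$, $n\geq0$. It therefore suffices to show that
\begin{equation}\label{localcoh}
H^*(Z,E\otimes\det\cN\otimes\Sym^n\cN)^G=0\qquad(n\geq0)
\end{equation}
for $Z=Z_0\subset R$ and for $Z=Z_1\subset R\setminus Z_0$. \par
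The locus $Z_0$ is a linear space with $\cN=V^{\oplus d}$. By \eqref{weights}, functions on it have weights with $w_1+w_2\geq0$. So all sections of the bundle in \eqref{localcoh} have $w_1+w_2\geq(2-2d)+2d+n>0$, and there are no invariants. \par
For $Z_1$, consider the $B$-stable subspace $\Lambda=\{\beta_1=\dots=\beta_d=f_0=0\}$ of $R$, and put $\Lambda^\circ=\Lambda\setminus Z_0$. The map $G\times^B\Lambda^\circ\to R\setminus Z_0$ is proper. It is a monomorphism, because the point of $G/B=\bbP(V)$ is recovered as the span of the $v_j$. So it is a closed immersion with image $Z_1$, and on $\Lambda^\circ$ we have an exact sequence
\[
0\to\cO\otimes\mathfrak g/\mathfrak b\to\cO\otimes R/\Lambda\to\cN|_{\Lambda^\circ}\to0 .
\]
The weight of $\mathfrak g/\mathfrak b$ and all $d+1$ weights of $R/\Lambda$ have $w_2=1$. Hence $\det\cN|_{\Lambda^\circ}$ comes from a character with $w_2=d$, and $\Sym^n\cN|_{\Lambda^\circ}$ is a quotient of $\cO\otimes\Sym^n(R/\Lambda)$. Cover $\Lambda^\circ$ by the $B$-stable affine sets $\{\alpha_j\neq0\}$. By \eqref{weights}, functions on their intersections have $w_2\geq0$. So the \v Cech complex on $\Lambda^\circ$ of the bundle in \eqref{localcoh} has only weights with
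\[
w_2\geq(1-d)+d+n>0 .
\]
The left side of \eqref{localcoh} is the $B$-cohomology of this complex. It vanishes by \eqref{Bcoh}, as $\fn^\vee$ has $w_2=1$.
\end{proof}

For generation, we use the locus of collinear subschemes.

\begin{lemma}\label{generation}
Let $\cW\subset\Db(H_0)$ be the triangulated subcategory generated by the $W_\mu$ with $\mu\in I$. Then $W_{a,b}\in\cW$ for all $a,b\in\bbZ$.
\end{lemma}
\begin{proof}
Let $J$ be the set of integers in $[2-d,2]$. By \eqref{bott}, $W_{a,b}\in\cW$ for all $a,b\in J$. \par
The images of $v_1,\dots,v_d$ in $\cQ$ form a section of $\cQ^{\oplus d}$ on $\bbP(\cV)$. It is regular, since on $[R/B]$ it is given by the coordinates $\beta_j$. Let $C$ be its zero locus over $H_0$, and put
\[
K_{a,b}=\rho_*(\cO_C\otimes\cL^a\otimes\cQ^{b-1}).
\]
We use three relations.
\begin{enumerate}[(i)]
\item By the Koszul resolution of $\cO_C$, the object $K_{a,b}$ is an iterated cone of copies of $W_{a,b},W_{a,b-1},\dots,W_{a,b-d}$, in which the first and the last occur once.
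\item On $C$ the $v_j$ are sections of $\cL$ with no common zero, because $Z_0$ has been removed. Their Koszul complex is exact. So for fixed $b$, if $K_{a,b}\in\cW$ for $d$ consecutive values of $a$, then this holds for all $a$.
\item On $C$ the section $f|_{\cL}$ of $\cL^{-2}\otimes\cQ$ has no zero, because $Z_1$ has been removed. So $K_{a,b}\simeq K_{a+2b-4,\,2}$.
\end{enumerate}
By (i) we have $K_{a,2}\in\cW$ for $a\in J$. By (ii) and (iii), every $K_{a,b}$ lies in $\cW$. Now (i) shows that for fixed $a$, if $W_{a,b}\in\cW$ for $d$ consecutive values of $b$, then this holds for all $b$. Hence $W_{a,b}\in\cW$ whenever $a\in J$. By \eqref{bott} the same is true whenever $b\in J$. Applying the previous step once more, now for arbitrary $a$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tilting}]
We may replace $\cT$ by $\bigoplus_{\mu\in I}W_\mu$ and work over an affine open set $S'$ as in Lemma \ref{etale}. The vanishing of higher direct images follows from Lemma \ref{window} by flat base change. \par
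Suppose that $\sHom_S(W_\mu,F)=0$ for all $\mu\in I$. We have $W_{n,n+1}=(\det\cV)^n$, so pulling back Lemma \ref{generation} to $H|_{S'}$ gives $\RHom_{H|_{S'}}((\det\cV)^n,F)=0$ for all $n\in\bbZ$. The line bundle $\det\cV=\det\cA$ is ample on $H_0$, being the Pl\"ucker bundle for the embedding in a Grassmannian of quotients of the polynomials of large bounded degree. As $H|_{S'}\to H_0$ is affine, it is also ample on $H|_{S'}$. Hence $F$ vanishes over $S'$.
\end{proof}

\section{Components via multiple roots}
We first construct the functors. On $\bbP(\cV)$, choose a local basis $e_1,e_2$ of $\rho^*\cV$ such that $e_1$ spans $\cL$. For $r=2,3$ define
\[
D_r=\{f_0=\dots=f_{r-1}=0\}\subset\bbP(\cV).
\]
This is the zero scheme of the image of $f$ in a rank $r$ quotient of $\rho^*(\Sym^3\cV^\vee\otimes\det\cV)$. The dual of this quotient is filtered by the first $r$ of the line bundles
\begin{equation}\label{conormal}
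\cL^2\otimes\cQ^{-1},\qquad\cL,\qquad\cQ .
\end{equation}
Over $\fM$ we have $D_r=[R_r/B]$, where $R_r\subset R$ is the linear subspace with the same equations. By Lemma \ref{etale}, $D_r$ is therefore smooth of codimension $r$ in $\bbP(\cV)$ for any $X$. \par
On $D_2$ the table \eqref{table} becomes
\[
\omega^2=\omega\theta=0,\qquad\theta^2=-f_3\omega+f_2\theta,
\]
so $\Tr\omega=0$ and $\Tr\theta=f_2$. There are two algebra homomorphisms $\chi_1,\chi_2\colon\cA|_{D_2}\to\cO_{D_2}$, given by
\[
\chi_1(\omega)=\chi_2(\omega)=0,\qquad\chi_1(\theta)=0,\qquad\chi_2(\theta)=f_2 .
\]
They do not depend on the basis. Indeed, $\chi_1$ is the action of $\cA$ on the ideal $\cO\omega$, which is the trace-zero lift of $\cL$, and $\chi_2=\Tr-2\chi_1$. These homomorphisms are sections of the universal subscheme, and so define $g_2\colon D_2\to X^2$. The ideals $\cO\omega\subset\cO\omega+\cO\theta\subset\cA$ have successive quotients $\chi_1,\chi_2,\chi_1$, so $g_2$ is a morphism over $S$. On $D_3$ we have $\chi_1=\chi_2$, which gives $g_3\colon D_3\to X$ over $S$. \par
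For $X=\bbA^d$ the coordinate functions are $u_j+\alpha_j\omega+\beta_j(\theta-f_2/3)$, and therefore
\begin{equation}\label{gformula}
g_2=\bigl(u-\tfrac13f_2\beta,\ u+\tfrac23f_2\beta\bigr),\qquad g_3=u .
\end{equation}

For $(a,b)\in I$ with $a<0$, define
\begin{align*}
\Phi_{a,b}&\colon\Db(X)\to\Db(H), & F&\mapsto\rho_*(g_3^*F\otimes\cL^a\otimes\cQ^{b-1}) &&\text{if } b\leq1,\\
\Phi_{a,b}&\colon\Db(X^2)\to\Db(H), & F&\mapsto\rho_*(g_2^*F\otimes\cL^a\otimes\cQ^{b-1}) &&\text{if } b=2.
\end{align*}
Finally, define $\Psi\colon\Db_{\fS_3}(X^3)\to\Db(H)$ by $\Psi(F)=(h_*g^*F)^{\fS_3}$. We can now state the main result in full.

\begin{theorem}\label{precise}
Let $X$ be a smooth quasi-projective variety of dimension $d\geq2$. The functors $\Phi_{a,b}$ and $\Psi$ are fully faithful, and there is an $X^{(3)}$-linear semiorthogonal decomposition
\begin{equation}
\Db(X^{[3]})=\langle\cC_{2-d},\dots,\cC_{-1},\ \Psi\,\Db_{\fS_3}(X^3)\rangle,
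\end{equation}
where
\begin{equation}
\cC_a=\langle\Phi_{a,a+1}\Db(X),\dots,\Phi_{a,1}\Db(X),\ \Phi_{a,2}\Db(X^2)\rangle .
\end{equation}
\end{theorem}

These functors are as in Situation \ref{situation}, so our task is to check the hypotheses of Lemma \ref{criterion}. Order $I$ lexicographically. Its last three elements are those with $a\geq 0$, and they give the bundles
\begin{equation}\label{lastthree}
W_{0,1}=\cO,\qquad W_{0,2}=\cV,\qquad W_{1,2}=\det\cV .
\end{equation}

\subsection{The case of double and triple roots}
Fix $\mu=(a,b)\in I$ with $a<0$. Put $r=2$ and $Y_\mu=X^2$ if $b=2$, and put $r=3$ and $Y_\mu=X$ otherwise. Let
\[
P_\mu=\Phi_\mu(\cO)=\rho_*(\cO_{D_r}\otimes\cL^a\otimes\cQ^{b-1}),
\]
and let $\varepsilon_\mu\colon W_\mu\to P_\mu$ be induced by $\cO\to\cO_{D_r}$. The same formulas define $P_\mu$ and $\varepsilon_\mu$ on $\fM$.

\begin{lemma}\label{triangular}
Both on $H$ and on $\fM$, the cone of $\varepsilon_\mu$ lies in the triangulated subcategory generated by the $W_\nu$ with $\nu\in I$ and $\nu>\mu$.
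\end{lemma}
\begin{proof}
Resolve the ideal of $D_r$ by the Koszul complex, and filter its terms by products of the line bundles \eqref{conormal}. This shows that the cone is built from the objects $W_\nu$ with $\nu$ among
\[
(a+1,b),\qquad(a+2,b-1),\qquad(a+3,b-1),
\]
and, if $r=3$, also
\[
(a,b+1),\qquad(a+1,b+1),\qquad(a+2,b),\qquad(a+3,b).
\]
All entries of these pairs lie in $[a,2]$, because $a\leq-1$ and $a<b\leq2$, with $b\leq1$ when $r=3$. By \eqref{bott} we may discard pairs with equal entries and sort the others, which then belong to $I$. \par
A sorted pair with both entries greater than $a$ is greater than $\mu$. The pairs with an entry equal to $a$ are $(a,b+1)$ and, when $b=a+1$, the pairs $(a+2,a)$ and $(a+3,a)$. In each of these the other entry exceeds $b$, so the sorted pair is again greater than $\mu$.
\end{proof}

Functions on $Y_\mu$ act on $P_\mu$ through $g_r$. In the next statement we regard $\cO_{Y_\mu}$ as a sheaf on $S$.

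\begin{lemma}\label{orthogonal}
We have $\sHom_S(W_\nu,P_\mu)=0$ for all $\nu\in I$ with $\nu>\mu$. Moreover, the map
\[
\cO_{Y_\mu}\to\sHom_S(W_\mu,P_\mu),\qquad s\mapsto s\cdot\varepsilon_\mu,
\]
is an isomorphism.
\end{lemma}
\begin{proof}
By Lemma \ref{etale} we may assume that $X=\bbA^d$. Then $S$ is affine, so we can take global sections. Let $\nu=(a',b')\in I$ with $\nu\geq\mu$. By Lemma \ref{triangular}, the object $P_\mu$ on $\fM$ is built from the bundles indexed by $I$. Lemma \ref{window} therefore gives
\[
\RHom_{H_0}(W_\nu,P_\mu)=\RHom_{\fM}(W_\nu,P_\mu)=R\Gamma(B,M),\qquad M=W_\nu^\vee\otimes k_{(a,b-1)}\otimes k[R_r],
\]
where $k_{(a,b-1)}$ is the character of weight $(a,b-1)$. We compute this with \eqref{Bcoh}. \par
By \eqref{Wweights}, the weights of $W_\nu^\vee\otimes k_{(a,b-1)}$ are
\[
(a-a'-i,\ b-b'+i),\qquad 0\leq i<b'-a',
\]
and they all have $w_1\leq0$. The ring $k[R_r]$ is generated by the $u_j,\alpha_j,\beta_j$ and $f_3$, together with $f_2$ if $r=2$. By \eqref{weights}, the $\alpha_j$ and $f_3$ have $w_1=-1$, as does $\fn^\vee$, while the other generators have $w_1=0$. Hence $(M\otimes\fn^\vee)^T=0$, and $M^T=0$ if $a'>a$. If $a'=a$, only $i=0$ contributes, and $M^T$ is the part of weight $(0,b'-b)$ in
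\[
k[u,\beta]\quad(r=3),\qquad\text{or}\qquad k[u,\beta,f_2]\quad(r=2).
\]
If $b'>b$, then $b\leq 1$ and $r=3$. This part is then zero, because $\beta_j$ has weight $(0,-1)$. The first claim follows. \par
For $\nu=\mu$, the element $\varepsilon_\mu\in M^T$ is the projection $W_\mu\to k_{(a,b-1)}$ tensored with the constant function $1$. So $M^T=k[u]\cdot\varepsilon_\mu$ if $r=3$, and $M^T=k[u,f_2\beta_1,\dots,f_2\beta_d]\cdot\varepsilon_\mu$ if $r=2$. By \eqref{gformula}, pullback along $g_r$ identifies the coordinate ring of $Y_\mu$ with the respective polynomial ring.
\end{proof}

\subsection{The case of the symmetric cube}
Put $\cG=\cO_{X^3}\otimes(k\oplus\std\oplus\sgn)$. By Proposition \ref{isospectral},
\begin{equation}\label{PsiG}
\Psi(\cG)\simeq\cO\oplus\cV\oplus\det\cV,
\end{equation}
which is the sum of the bundles \eqref{lastthree}.

\begin{lemma}\label{orbifold}
The map $\sHom_S(\cG,\cG)\to\sHom_S(\Psi\cG,\Psi\cG)$ is an isomorphism.
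\end{lemma}
\begin{proof}
The source is a sheaf $\mathcal E$, because $X^3\to S$ is finite. The target is a sheaf $\mathcal E'$ by Theorem \ref{tilting}. Let $j\colon S^\circ\to S$ be the open set of reduced cycles. Over $S^\circ$ the morphisms $\pi$ and $g$ are isomorphisms and $h$ is an $\fS_3$-torsor, so $j^*\mathcal E\to j^*\mathcal E'$ is an isomorphism by descent. \par
The preimage of $S\setminus S^\circ$ in $X^3$ has codimension $d\geq2$, so $\mathcal E=j_*j^*\mathcal E$. Thus the composition $\mathcal E\to\mathcal E'\to j_*j^*\mathcal E'$ is an isomorphism. The second arrow is injective, since $\mathcal E'$ is the direct image of a vector bundle on $H$ and $\pi^{-1}(S^\circ)$ is dense. Hence the first arrow is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
We apply Lemma \ref{criterion} to the functors $\Phi_\mu$ in lexicographic order, followed by $\Psi$. \par
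Condition (a) for $\Psi$ is Lemma \ref{orbifold}. For $\Phi_\mu$, Lemmas \ref{triangular} and \ref{orthogonal} show that $\sHom_S(-,P_\mu)$ kills the cone of $\varepsilon_\mu$. So in the sequence
\[
\cO_{Y_\mu}\to\sHom_S(P_\mu,P_\mu)\xrightarrow{\ \circ\,\varepsilon_\mu\ }\sHom_S(W_\mu,P_\mu)
\]
the second map is an isomorphism. The composition is an isomorphism by Lemma \ref{orthogonal}, and (a) follows. \par
By Lemma \ref{triangular} and \eqref{PsiG}, the objects $P_\nu$ with $\nu>\mu$ and the object $\Psi(\cG)$ are built from bundles $W_\lambda$ with $\lambda\in I$ and $\lambda>\mu$. So (b) follows from Lemma \ref{orthogonal}. \par
Finally, by \eqref{PsiG}, Lemma \ref{triangular} and descending induction on $I$, every $W_\lambda$ with $\lambda\in I$ is built from the $P_\mu$ and the summands of $\Psi(\cG)$. So (c) follows from Theorem \ref{tilting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
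The block $\cC_a$ consists of one copy of $\Db(X^2)$ and $1-a$ copies of $\Db(X)$. Summing over $2-d\leq a\leq-1$ gives $d-2$ and $\binom d2-1$ copies respectively. When $X$ is projective, all components of a semiorthogonal decomposition of $\Db(X^{[3]})$ are admissible. Mutations \cite{BK} then put them in the order of \eqref{conj}, replacing each by an equivalent category.
\end{proof}

\section{Applications to smooth Hilbert schemes and Kummer varieties}\label{applications}

\subsection{Smooth Hilbert schemes of projective space}
Among the smooth Hilbert schemes of $\bbP^m$, the Hilbert cube is the one case which needs more than earlier results on derived categories.

\begin{theorem}\label{allsmooth}
Let $k=\bbC$. If $\Hilb^p(\bbP^m)$ is nonempty and smooth, then its derived category has a full exceptional collection.
\end{theorem}
\begin{proof}
The divisorial part of the subschemes splits off as a projective space \cite[Theorem 1.4]{Fogarty}. By \cite[Theorem A]{SS} and the geometric descriptions given in that paper, $\Hilb^p(\bbP^m)$ is then the product of a projective space and one of the following:
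\begin{enumerate}[(i)]
\item $(\bbP^2)^{[n]}$ for some $n$;
\item an iterated projective bundle over a partial flag variety, possibly a point;
\item a smooth irreducible Hilbert scheme $H'$ whose general point is the union of an isolated point and a hypersurface of degree $c\geq2$ in an $\ell$-plane, where $2\leq\ell<m$;
\item $(\bbP^m)^{[3]}$ with $m\geq 3$.
\end{enumerate}
Partial flag varieties have full exceptional collections \cite{Kapranov}. This property passes to products, to projective bundles, and to blowups along smooth centres which have it \cite{Orlov}. This settles (ii). Case (i) is \cite[Proposition 1.3]{KS}, and case (iv) is Corollary \ref{fec}. \par
In case (iii) we identify $H'$ with a blowup, as Chen--Nollet do for plane curves in $\bbP^3$ \cite{CN}. Let $M$ be the variety of hypersurfaces of degree $c$ in $\ell$-planes, a projective bundle over a Grassmannian. Its universal family $\cY\subset M\times\bbP^m$ is a projective bundle over the variety of pointed $\ell$-planes. So the blowup $\widetilde M$ of $M\times\bbP^m$ along $\cY$ has a full exceptional collection. \par
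Since $\cY$ is smooth, and flat over $M$, the variety $\widetilde M$ parametrizes a hypersurface $Y$, a point $x$, and a quotient $\mathcal I_Y\twoheadrightarrow k(x)$. The kernels of these quotients define a flat family of subschemes, and so a morphism $\widetilde M\to H'$. It is proper and dominant. It is also injective: $Y$ is Cohen--Macaulay of positive dimension, so it is recovered by discarding isolated and embedded points, and the quotient is then determined by its kernel. A bijective morphism between smooth complex projective varieties is an isomorphism, so $H'\simeq\widetilde M$.
\end{proof}

\subsection{Generalized Kummer varieties}
Let $A$ be an abelian variety of dimension $d\geq2$. Let $K\subset A^{[3]}$ and $N\subset A^3$ be the fibres over $0$ of the summation maps. For $d\geq5$, Nikolov \cite{Nikolov} found an exceptional sequence of length $3^{2d}\binom{d-3}{2}$ on $K$. Since Theorem \ref{precise} is linear over $A^{(3)}$, it yields a complete decomposition.

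\begin{theorem}
There is a semiorthogonal decomposition
\begin{equation}
\Db(K)=\langle\Db_{\fS_3}(N),\ \underbrace{\Db(A),\dots,\Db(A)}_{d-2\text{ times}},\ \underbrace{\Db(k),\dots,\Db(k)}_{3^{2d}\left(\binom d2-1\right)\text{ times}}\rangle .
\end{equation}
\end{theorem}
\begin{proof}
Take $X=A$. The schemes $S$, $H$, $\Gamma$, $D_2$, $D_3$, $X$, $X^2$ and $X^3$ all map to $A$ by summation. These maps are equivariant for translations, which act transitively on the target through multiplication by $3$. So they are flat, and they are smooth when the source is smooth. Their fibres over $0$ are therefore again in Situation \ref{situation}. \par
By flatness over $A$, the objects $P_i$ and the complexes in conditions (a) and (b) of Lemma \ref{criterion} commute with derived restriction to these fibres. So (a) and (b) still hold. Condition (c) for $F\in\Db(K)$ follows by adjunction from the same condition for the pushforward of $F$ to $H$. \par
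The fibres of $X^3$, $X^2$ and $X$ are $N$, $\{2x+y=0\}\simeq A$, and the $3^{2d}$ points of $A[3]$. Lemma \ref{criterion} now gives the stated components, and mutations put them in the stated order.
\end{proof}

\begin{thebibliography}{\v SVdB17}

\bibitem[BFK19]{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019).

\bibitem[BK89]{BK} A. Bondal and M. Kapranov, \emph{Representable functors, Serre functors, and mutations}, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989).

\bibitem[BKR01]{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem[BS14]{BS} M. Bhargava and M. Satriano, \emph{On a notion of ``Galois closure'' for extensions of rings}, J. Eur. Math. Soc. 16 (2014).

\bibitem[CN12]{CN} D. Chen and S. Nollet, \emph{Detaching embedded points}, Algebra Number Theory 6 (2012).

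\bibitem[DS14]{DS} W. Donovan and E. Segal, \emph{Window shifts, flop equivalences and Grassmannian twists}, Compos. Math. 150 (2014).

\bibitem[Fog68]{Fogarty} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968).

\bibitem[Hai01]{Haiman} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

\bibitem[HL15]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem[Kap88]{Kapranov} M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).

\bibitem[Kos22]{Koseki} N. Koseki, \emph{Symmetric products of dg categories and semi-orthogonal decompositions}, arXiv preprint (2022).

\bibitem[KPS18]{KPS} A. Krug, D. Ploog and P. Sosna, \emph{Derived categories of resolutions of cyclic quotient singularities}, Q. J. Math. 69 (2018).

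\bibitem[Kru18]{Krug} A. Krug, \emph{Remarks on the derived McKay correspondence for Hilbert schemes of points and tautological bundles}, Math. Ann. 371 (2018).

\bibitem[KS15]{KS} A. Krug and P. Sosna, \emph{On the derived category of the Hilbert scheme of points on an Enriques surface}, Selecta Math. 21 (2015).

\bibitem[Mir85]{Miranda} R. Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. 107 (1985).

\bibitem[Nik26]{Nikolov} E. Nikolov, \emph{A semi-orthogonal sequence in the derived category of the Hilbert scheme of three points}, Selecta Math. (2026), doi:10.1007/s00029-026-01140-2; arXiv:2404.12851.

\bibitem[Orl92]{Orlov} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).

\bibitem[Poo08]{Poonen} B. Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. 10 (2008).

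\bibitem[SS23]{SS} R. Skjelnes and G. G. Smith, \emph{Smooth Hilbert schemes: their classification and geometry}, J. Reine Angew. Math. 794 (2023); arXiv:2008.08938.

\bibitem[\v SVdB17]{SVdB} \v S. \v Spenko and M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).

\bibitem[Tel00]{Teleman} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[Woo11]{Wood} M. M. Wood, \emph{Parametrizing quartic algebras over an arbitrary base}, Algebra Number Theory 5 (2011); arXiv:1007.5503.

\bibitem[ZZ26]{ZZ} N. Zhang and S. Zhang, \emph{Counterexamples to the inequality part of the DK conjecture in every dimension at least three}, arXiv:2612.01502.

\end{thebibliography}
\end{document}
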